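\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,times}
\usepackage[a4paper,hmargin=0.85in,vmargin=0.95in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\head}[1]{\smallskip\noindent{\bf #1}}
\allowdisplaybreaks

\begin{document}

\title{A Fully Polynomial-Time Approximation Scheme for\\ the Airplane Refueling Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the airplane refueling problem, which goes back to Gamow and Stern (1958), $n$ airplanes with given tank volumes and consumption rates take off together, pass fuel to one another, and leave the fleet one at a time. The goal is to order the departures so that the last airplane gets as far as possible.

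Gamzu and Segev gave a $(1-\epsilon)$-approximation whose running time grows as $n^{\poly(1/\epsilon)}$, and Harks recently proved that the problem is NP-hard. These results leave open whether it is strongly NP-hard and whether it has a fully polynomial-time approximation scheme.

We give such a scheme. It is deterministic and runs in time $O(n\log n+n\cdot\poly(1/\epsilon))$, which for every fixed $\epsilon$ is optimal among computation trees. We also solve the problem exactly in pseudo-polynomial time, so it is only weakly NP-hard. The same method gives fully polynomial schemes for the scheduling objectives $\sum_j v_jC_j^{\beta}$ with $-1\le\beta<1$ or $\beta=2$, and for robust appointment scheduling with a common underutilization cost.
\end{abstract}

\section{Introduction}\label{sec:intro}

The \emph{airplane refueling problem} originates in a puzzle of Gamow and Stern~\cite{GS58}. A fleet must send one of its airplanes to a target that none of them could reach alone. The airplanes fly together and may transfer fuel in mid-air, and an airplane drops out once the others can hold all the fuel that remains. In what order should they drop out?

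\head{Problem definition.} An instance consists of airplanes $1,\dots,n$, where airplane $j$ has a tank volume $v_j>0$ and a consumption rate $c_j>0$. If the permutation $\pi$ lists the airplanes in reverse drop out order, the distance reached is
\[
\sum_{j=1}^n\frac{v_j}{C_j},\qquad\text{where}\quad C_{\pi(k)}=c_{\pi(1)}+\dots+c_{\pi(k)} .
\]
We seek a permutation that maximizes this sum, and denote the maximum by $\opt$. It helps to picture $\pi$ on a timeline, in which airplane $j$ \emph{starts} at $S_j=C_j-c_j$ and \emph{completes} at $C_j$. We call $v_j/C_j$ the \emph{contribution} of $j$. It never exceeds the \emph{ratio} $\rho_j=v_j/c_j$. We write $c(X)=\sum_{j\in X}c_j$, $[n]=\{1,\dots,n\}$ and $C=c([n])$.

Running times count arithmetic operations and comparisons. On rational input, every number we compute has bit length polynomial in the input size and $1/\epsilon$.

\head{Problem status.} Woeginger~\cite{W10} asked for the complexity of the problem in 2010. Gamzu and Segev~\cite{GS19} obtained a polynomial-time approximation scheme (PTAS), in which the exponent of $n$ is a polynomial in $1/\epsilon$, as well as a fast $1/12$-approximation. Lomachenko and Enikeev~\cite{LE26} showed that a greedy rule gives a $1/2$-approximation in time $O(n\log n)$. Very recently, Harks~\cite{H26} proved NP-hardness. His reduction starts from Partition and uses exponentially large numbers. To our knowledge, neither a fully polynomial-time approximation scheme (FPTAS) nor a pseudo-polynomial algorithm was known.

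\subsection{Our results}

{\bf Fully polynomial-time approximation scheme.} Our main result, proved in Section~\ref{sec:fptas}, is an FPTAS.

\begin{theorem}\label{thm:main}
For every $\epsilon\in(0,1)$, the airplane refueling problem can be approximated within factor $1-\epsilon$ deterministically in time $O(n\log n+n\cdot\poly(1/\epsilon))$, and also in time $O(n^7\epsilon^{-1}\log n)$.
\end{theorem}

Appendix~\ref{app:lower} shows that this is best possible in two respects. In the computation tree model, every constant-factor approximation needs $\Omega(n\log n)$ steps. Also, by Harks's theorem, no scheme runs in time polynomial in the input size and $\log(1/\epsilon)$ unless $\mathrm{P}=\mathrm{NP}$. We make no optimality claim for the degree of $\poly(1/\epsilon)$, which our analysis puts at $20$, up to logarithmic factors.

\head{Exact pseudo-polynomial algorithm.} The scheme rests on an exact dynamic program, presented in Section~\ref{sec:exact}. It shows that the problem is not strongly NP-hard unless $\mathrm{P}=\mathrm{NP}$.

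\begin{theorem}\label{thm:exact}
If the consumption rates are integers, an optimal permutation can be computed in time $O(n^4C)$.
\end{theorem}

\head{Other objectives.} Airplane refueling is the case $\beta=-1$ of the single-machine objective $\sum_jv_jC_j^\beta$. Appendix~\ref{app:other} extends the method as follows.

\begin{theorem}\label{thm:other}
Each of the following problems admits an FPTAS:
\begin{enumerate}
\item maximizing $\sum_jv_jC_j^\beta$ for a fixed rational $\beta\in[-1,0)$, and minimizing it for a fixed rational $\beta\in(0,1)$;
\item minimizing $\sum_jv_jC_j^2$;
\item minimizing $\sum_jv_j\,uC_j/(u+C_j)$, where $u>0$ is part of the input.
\end{enumerate}
The last two can also be solved exactly in time $O(n^4C)$ when the $c_j$ are integers.
\end{theorem}

Our proofs do not cover $\beta<-1$, or $\beta>1$ other than $\beta=2$.

\subsection{Related work}

The closest work concerns precedence rules. V\'asquez~\cite{V15} proved that if one airplane is preferable to another in adjacent positions throughout a time interval, it stays preferable there when other airplanes separate the two. Li, Hu, Luo and Cui~\cite{LHLC19} deduced that the start time of a suitable pivot airplane determines which airplanes precede it, and based an exact recursive algorithm on this. Its running time grows with the number of permutations that obey the precedence rules. Our Lemma~\ref{lem:split} is a form of these results, for which we give a short direct proof. The new step is to show that, with the right choice of pivot, the recursion meets only polynomially many sets of airplanes. The resulting dynamic program resembles Lawler's algorithms for total tardiness~\cite{L77,L82}.

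For minimizing $\sum_jv_jf(C_j)$ with $f$ nonnegative, a PTAS is known for concave $f$, due to Stiller and Wiese~\cite{SW10}, and for every non-decreasing $f$, due to Megow and Verschae~\cite{MV18}. Bansal, D\"urr, Thang and V\'asquez~\cite{BDTV17} studied precedence rules for $f(t)=t^\beta$ and list the complexity for $\beta\neq1$ as open. We know of no earlier FPTAS for these objectives.

Gmeiner and Schulz~\cite{GS26} showed that block stacking without counterweights is the same problem as airplane refueling, so Theorems~\ref{thm:main} and~\ref{thm:exact} apply to it as well. They also related both problems to the robust appointment scheduling model of Mittal, Schulz and Stiller~\cite{MSS14}. When the underutilization cost is common to all appointments, that model reduces to item~3 of Theorem~\ref{thm:other}, which is NP-hard~\cite{H26}.

\section{Technical Overview}\label{sec:overview}

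{\bf Obtaining an exact algorithm.} A dynamic program over arbitrary prefixes has $2^n$ states. Two observations reduce this number.
\begin{enumerate}
\item In an optimal permutation, the start time of airplane $i$ determines which airplanes of larger rate precede it. This set grows with the start time, so it has at most $n$ possible values.
\item Split the permutation at its airplane of smallest rate, and recurse on both sides. Every stretch that arises is flanked by two airplanes whose rates are no larger than those inside it. By the first observation, these two airplanes alone decide which airplanes lie between them. Earlier splits can therefore be forgotten, and only $O(n^4)$ sets occur.
\end{enumerate}

\noindent{\bf Obtaining a near-linear FPTAS.} Three more ideas are needed.
\begin{enumerate}
\item {\bf Rounding start times.} The $O(n^4)$ candidate sets are computed exactly. Start times are used only to evaluate contributions, so they can be rounded to a grid of polynomial size.
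\item {\bf Few airplanes per scale.} We merge airplanes of nearly equal ratio and discard those whose ratio is negligible among airplanes of similar rate. This leaves $\poly(1/\epsilon)$ airplanes in each factor-$2$ range of rates.
\item {\bf Independent blocks.} The classify-and-delete step of Gamzu and Segev~\cite{GS19} then cuts the instance into blocks of $\poly(1/\epsilon)$ airplanes, which are solved separately.
\end{enumerate}

\section{An Exact Pseudo-Polynomial Algorithm}\label{sec:exact}

Index the airplanes so that $c_1\le\dots\le c_n$, breaking ties by non-increasing volume. Swapping two airplanes of equal rate moves no other airplane, and putting the larger tank first cannot hurt. We may therefore fix an optimal permutation $\pi^*$ in which airplanes of equal rate appear in index order. From now on, $S_j$ and $C_j$ refer to $\pi^*$.

\head{Step 1: The splitting rule.} For $t\ge0$, let
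\[
\varphi_j(t)=\frac{v_j}{c_j(t+c_j)},\qquad L_i(t)=\{j>i:\varphi_j(t)>\varphi_i(t)\}.
\]
For $j>i$, the quotient $\varphi_j(t)/\varphi_i(t)$ is non-decreasing in $t$, and it is strictly increasing if $c_j>c_i$. Hence $\cL_i=\{L_i(t):t\ge0\}$ is a chain of at most $n$ sets.

\begin{lemma}[cf.~\cite{V15,LHLC19}]\label{lem:split}
For $i<j$, airplane $j$ precedes airplane $i$ in $\pi^*$ if and only if $j\in L_i(S_i)$.
\end{lemma}

\begin{proof}
If $c_i=c_j$, then $i$ precedes $j$ and $\varphi_j\le\varphi_i$, as required. Otherwise, let $a=c_i$, $b=c_j$ and $d=b-a>0$. Consider the stretch of $\pi^*$ that begins with one of $i,j$ and ends with the other. Let $s$ be its start time, and let $X$ be the possibly empty sequence between the two. Put $x=c(X)$, $y=s+x$ and $E=y+a+b$, so that the stretch ends at $E$. When started at time $u$, the sequence $X$ contributes
\[
g(u)=\sum_{k\in X}\frac{v_k}{u+\gamma_k},
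\]
for offsets $\gamma_k\in(0,x]$. Rearranging the stretch affects no other airplane, so it cannot increase the contribution of the stretch.

\emph{Case 1: the stretch is $iXj$.} Comparison with $Xij$ and with $jXi$ gives, respectively,
\begin{align}
g(s)-g(s+a)&\le\frac{v_ix}{(s+a)(y+a)},\label{eq:one}\\
\frac{v_j(x+a)}{(s+b)E}&\le\frac{v_i(x+b)}{(s+a)E}+g(s+a)-g(s+b).\label{eq:two}
\end{align}
For $0<w\le y$ we have
\[
\frac1{w+a}-\frac1{w+b}=\frac da\cdot\frac{w}{w+b}\Big(\frac1w-\frac1{w+a}\Big)
\qquad\text{and}\qquad \frac w{w+b}\le\frac{y+a}E .
\]
Applying this to each term of $g$, with $w=s+\gamma_k$, and then using \eqref{eq:one}, we get
\[
g(s+a)-g(s+b)\le\frac{v_i\,dx}{a(s+a)E}.
\]
Substitute this into \eqref{eq:two}. Since $x+b+dx/a=b(x+a)/a$, the result is $\varphi_j(s)\le\varphi_i(s)$. As $S_i=s$, we have $j\notin L_i(S_i)$.

\emph{Case 2: the stretch is $jXi$.} Let $h(u)=v_i/u+g(u)$ and $D=1/(s+b)-1/E>0$. The orders $jXi$, $iXj$ and $jiX$ contribute, respectively,
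\[
\frac{v_j}{s+b}+h(s+b)-v_iD,\qquad h(s+a)+\frac{v_j}E,\qquad \frac{v_j}{s+b}+h(s+a+b).
\]
The first is the largest, so
\begin{equation}\label{eq:three}
h(s+a)-h(s+b)\le(v_j-v_i)D,\qquad h(s+b)-h(s+a+b)\ge v_iD .
\end{equation}
For $s\le w\le y$ we have
\[
\frac1{w+a}-\frac1{w+b}=\frac da\cdot\frac{w+a+b}{w+a}\Big(\frac1{w+b}-\frac1{w+a+b}\Big)
\qquad\text{and}\qquad \frac{w+a+b}{w+a}\ge\frac E{y+a}.
\]
Applying this to each term of $h$ and using \eqref{eq:three}, we get
\[
\frac{v_j}{v_i}\ge1+\frac{dE}{a(y+a)}=\frac{b(y+b)}{a(y+a)},
\]
that is, $\varphi_j(y)\ge\varphi_i(y)$. Since $S_i=y+b>y$ and $\varphi_j/\varphi_i$ is strictly increasing, $j\in L_i(S_i)$.
\end{proof}

\noindent{\bf Step 2: A polynomial family of subproblems.} Introduce a dummy index $0$, with $\cL_0=\{\emptyset,[n]\}$. A \emph{label} is a tuple $\lambda=(i,L,j,L')$ with $0\le i,j\le n$, $L\in\cL_i$ and $L'\in\cL_j$. There are $O(n^4)$ labels. The label $\lambda$ represents the set
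\[
G_\lambda=\{k\in L'\setminus L:\ k>\max(i,j)\}.
\]
The \emph{root} label $\lambda_0=(0,\emptyset,0,[n])$ represents the whole fleet.

Suppose that $G_\lambda\ne\emptyset$, and call $m=\min G_\lambda$ the \emph{pivot} of $\lambda$. A set $M\in\cL_m$ is a \emph{split} of $\lambda$ if
\begin{equation}\label{eq:adm}
\{k\in L:k>m\}\subseteq M\subseteq L' .
\end{equation}
Its \emph{children} are the labels $\lambda^-=(i,L,m,M)$ and $\lambda^+=(m,M,j,L')$. They represent $M\setminus L$ and $\{k\in L'\setminus M:k>m\}$. By \eqref{eq:adm}, these two sets and $\{m\}$ partition $G_\lambda$.

Call $\lambda$ \emph{faithful} if $i$ precedes $j$ in $\pi^*$, $L=L_i(S_i)$, $L'=L_j(S_j)$, and every airplane between $i$ and $j$ has index greater than $\max(i,j)$. Here $i=0$ stands for the beginning of $\pi^*$, with $L=\emptyset$, and $j=0$ stands for its end, with $L'=[n]$. In particular, the root is faithful.

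\begin{lemma}\label{lem:faithful}
If $\lambda=(i,L,j,L')$ is faithful, then $G_\lambda$ is the set of airplanes strictly between $i$ and $j$ in $\pi^*$. If this set is nonempty and $m$ is the pivot, then $M=L_m(S_m)$ is a split of $\lambda$, and both of its children are faithful.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:split}, an airplane $k>\max(i,j)$ is in $L$ exactly when it precedes $i$, and is in $L'$ exactly when it precedes $j$. All airplanes between $i$ and $j$ have such indices, which proves the first claim.

By Lemma~\ref{lem:split} again, $M$ consists of the airplanes $k>m$ that precede $m$. An airplane that precedes $i$ also precedes $m$, and one that precedes $m$ also precedes $j$. This gives \eqref{eq:adm}. Finally, all airplanes between $i$ and $m$, or between $m$ and $j$, belong to $G_\lambda\setminus\{m\}$. Their indices therefore exceed $m=\max(i,j,m)$, so both children are faithful.
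\end{proof}

\noindent{\bf Step 3: The dynamic program.} Set $F(\lambda,t)=0$ if $G_\lambda=\emptyset$. Otherwise, let
\begin{equation}\label{eq:dp}
F(\lambda,t)=\max_{M}\Big\{F(\lambda^-,t)+\frac{v_m}{t'}+F(\lambda^+,t')\Big\},\qquad t'=t+c(G_{\lambda^-})+c_m,
\end{equation}
where $M$ ranges over the splits of $\lambda$ and an empty maximum is $-\infty$. The recursion terminates, because children represent smaller sets.

Each label can be processed quickly. In $O(n^2\log n)$ time, we sort the breakpoints of all functions $L_i(\cdot)$ and record where each airplane enters each chain $\cL_i$. The splits of a label form a contiguous part of $\cL_m$. One scan of that chain therefore finds all of them, together with the sums $c(G_{\lambda^-})$, in $O(n)$ time.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
In \eqref{eq:dp}, keep only the splits with $M=L_m(t'-c_m)$. By induction, every finite $F(\lambda,t)$ is the contribution of some ordering of $G_\lambda$ started at $t$. Hence $F(\lambda_0,0)\le\opt$. The splits in Lemma~\ref{lem:faithful} are among those kept, and they produce $\pi^*$. Thus $F(\lambda_0,0)=\opt$, and backtracking yields an optimal permutation.

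Consider a state $((i,L,j,L'),t)$ reached from $(\lambda_0,0)$. Its time $t$ is an integer in $[0,C]$. Moreover, either $i=0$ and $L=\emptyset$, or $L=L_i(t-c_i)$: a left child inherits $(i,L,t)$, and a right child has this property by our restriction. So the state is determined by $(i,t,j,L')$. There are $O(n^3C)$ such states, and each takes $O(n)$ time.
\end{proof}

\section{A Fully Polynomial-Time Approximation Scheme}\label{sec:fptas}

{\bf Outline.} We first round the times in \eqref{eq:dp}, which gives the second running time in Theorem~\ref{thm:main}. We then reduce an arbitrary instance to instances with $\poly(1/\epsilon)$ airplanes, which gives the first.

\subsection{Rounding the timeline}\label{subsec:round}

Let $q=\lceil2n/\epsilon\rceil$, so that $(1+1/q)^n\le e^{\epsilon/2}<2$. Define the grid
\[
\cT=\{0\}\cup\big\{2^hc_jk/q:\ j\in[n],\ 0\le h\le\log_2(2n),\ q\le k\le2q\big\},
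\]
where $h$ and $k$ are integers. It has $O(n^2\epsilon^{-1}\log n)$ points, and can be sorted by merging $O(n\log n)$ sorted lists. Let $\lceil t\rceil_\cT$ be the smallest grid point that is at least $t$. If $t\in[c_j,2nc_j]$ for some $j$, this point exists and is at most $(1+1/q)t$.

For $t\in\cT$, define $\tilde F(\lambda,t)$ by the recursion \eqref{eq:dp} over \emph{all} splits, except that the right child is evaluated at $\lceil t'\rceil_\cT$. A split for which this point does not exist is skipped.

\begin{lemma}\label{lem:round}
Backtracking from $\tilde F(\lambda_0,0)$ gives a permutation of value at least $(1-\epsilon)\opt$. The computation takes time $O(n^7\epsilon^{-1}\log n)$.
\end{lemma}

\begin{proof}
Times are only rounded up. By induction, the ordering traced from a finite $\tilde F(\lambda,t)$ therefore contributes at least $\tilde F(\lambda,t)$ when started at any time in $[0,t]$. It remains to bound $\tilde F(\lambda_0,0)$ from below.

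Follow the splits of Lemma~\ref{lem:faithful} from the root. We claim that a label at depth $k$, whose stretch starts at time $t^*$ in $\pi^*$, is evaluated at a time $t\in[t^*,(1+1/q)^kt^*]$. This holds for the root, and it passes from a label to its left child.

Suppose that it holds for a label with pivot $m$. Then $k\le n-1$ and
\begin{equation}\label{eq:inflate}
C_m\le t'\le(1+1/q)^kC_m\le e^{\epsilon/2}C_m .
\end{equation}
Let $c_j$ be the largest rate among the airplanes of $\pi^*$ up to and including $m$. Then $C_m\in[c_j,nc_j]$, so $t'\in[c_j,2nc_j]$ and $\lceil t'\rceil_\cT\le(1+1/q)^{k+1}C_m$. The stretch of the right child starts at $C_m$, so the claim holds for it too.

Every airplane is a pivot exactly once. By \eqref{eq:inflate}, $\tilde F(\lambda_0,0)\ge e^{-\epsilon/2}\opt\ge(1-\epsilon)\opt$.

There are $O(n^5)$ pairs of a label and a split. For each pair, $t'-t$ is a constant, so a single scan of $\cT$ finds $\lceil t'\rceil_\cT$ for all $t\in\cT$. The total time is $O(n^5|\cT|)$.
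\end{proof}

\subsection{Reduction to small instances}\label{subsec:sparse}

We show how to obtain a $(1-29\epsilon)$-approximation, assuming that $1/\epsilon$ is an integer and $\epsilon\le1/30$. Rescaling $\epsilon$ then proves the theorem. Airplanes deleted along the way are appended to the final permutation, where they delay no other airplane.

\head{Bundling airplanes of equal ratio.} Sort the airplanes by ratio. Repeatedly take the smallest remaining ratio $r$, form a \emph{class} from all remaining airplanes with ratio in $[r,(1+\epsilon)r)$, and lower their volumes so that their ratios equal $r$. This loses a factor of at most $1+\epsilon$, and the ratios of different classes now differ by a factor of at least $1+\epsilon$.

Next we merge airplanes within each class, in the way small jobs are commonly merged in approximation schemes for scheduling (see, e.g.,~\cite{A99}). Scan the class by non-decreasing rate, and let $P$ be the total rate of the bundles already formed in this class. The next \emph{bundle} is the longest run of remaining airplanes whose total rate is at most $\epsilon P$. If that run is empty, the bundle is the next airplane alone.

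Replace every bundle by one airplane with the same total volume and total rate, and hence the same ratio. Let $\opt_1$ be the optimum of the new instance. Expanding the bundles of any permutation does not decrease its value.

\begin{lemma}\label{lem:bundle}
We have $\opt_1\ge\opt/(1+\epsilon)^2$. For every $x>0$, each class has at most $5/\epsilon$ bundles with rate in $[x,2x)$.
\end{lemma}

\begin{proof}
Take $\pi^*$ for the instance with rounded ratios. If $i<j$ are in the same class, then $\varphi_j\le\varphi_i$. By Lemma~\ref{lem:split}, each class thus appears in $\pi^*$ in index order, which we may take to be its scanning order. Order the bundles by the positions of their first members in $\pi^*$.

Let $Q$ be a bundle with first member $j$. In each class, at most one bundle is started but unfinished at time $C_j$ in $\pi^*$. Such a bundle has more than one member. Its rate is therefore at most $\epsilon$ times that of the earlier bundles of its class, all of which are finished by time $C_j$. Summing over the classes, $Q$ completes by time $(1+\epsilon)C_j$ in the new order. No member of $Q$ completes before $C_j$ in $\pi^*$, which proves the first claim.

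For the second, let $Q_1,\dots,Q_k$ be the bundles of one class with rates in $[x,2x)$, in order of formation, and suppose that $k\ge2$. When $Q_{k-1}$ was formed, we had $P\ge(k-2)x$. The airplane $j$ scanned right after $Q_{k-1}$ satisfies $c_j\le c(Q_k)<2x$, and it did not join $Q_{k-1}$. Hence $\epsilon P<c(Q_{k-1})+c_j<4x$, and so $k<4/\epsilon+2\le5/\epsilon$.
\end{proof}

\noindent{\bf Pruning each scale.} From here on, bundles are treated as airplanes. Sort them by rate and divide them into \emph{scales} $\sigma=1,2,\dots$ as follows. Let $x_\sigma$ be the smallest remaining rate, and let scale $\sigma$ consist of the airplanes with rate in $[x_\sigma,2x_\sigma)$. Thus $x_{\sigma+1}\ge2x_\sigma$.

Let $r_\sigma$ be the largest ratio in scale $\sigma$, and delete from that scale all airplanes of ratio at most $\epsilon^3r_\sigma$. Denote the resulting optimum by $\opt_2$.

\begin{lemma}\label{lem:prune}
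We have $\opt_2\ge(1-24\epsilon)\opt_1$, and every scale retains at most $K=O(\epsilon^{-2}\log(1/\epsilon))$ airplanes.
\end{lemma}

\begin{proof}
Take one airplane of ratio $r_\sigma$ from each scale, and place these first, in order of scale. The one from scale $\sigma$ has rate at least $x_\sigma$ and completes by time $2(x_1+\dots+x_\sigma)\le4x_\sigma$. Hence $\sum_\sigma r_\sigma\le4\opt_1$.

By Lemma~\ref{lem:bundle}, the ratios deleted from scale $\sigma$ sum to at most
\[
\frac5\epsilon\cdot\epsilon^3r_\sigma\sum_{k\ge0}(1+\epsilon)^{-k}=5\epsilon(1+\epsilon)r_\sigma\le6\epsilon r_\sigma .
\]
So in any permutation the deleted airplanes contribute at most $24\epsilon\opt_1$, and removing them only helps the others. Finally, the airplanes that remain in a scale come from at most $\lceil\log_{1+\epsilon}\epsilon^{-3}\rceil$ classes, each of which supplies at most $5/\epsilon$ of them.
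\end{proof}

\noindent{\bf Cutting into blocks.} This step adapts the classify-and-delete argument of~\cite{GS19}. Group the scales into \emph{bands} of $\ell=\lceil\log_2(2K/\epsilon)\rceil$ consecutive scales. For an offset $z\in\{0,\dots,1/\epsilon-1\}$, delete every band whose index is congruent to $z$ modulo $1/\epsilon$. A \emph{block} is a maximal run of surviving bands. It contains at most
\[
N=K\ell/\epsilon=O(\epsilon^{-3}\log^2(1/\epsilon))
\]
airplanes. For each offset, we apply Lemma~\ref{lem:round} to every block and concatenate the resulting permutations in order of scale. We return the best outcome over all offsets.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The second running time is given by Lemma~\ref{lem:round}. We analyze the algorithm just described to obtain the first.

Each airplane is deleted for exactly one offset. So for some offset, the surviving airplanes contribute at least $(1-\epsilon)\opt_2$ to an optimal permutation of the pruned instance. Restricting that permutation to each block shows that the optima of the blocks sum to at least $(1-\epsilon)\opt_2$.

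Consider a block whose first scale is $\sigma$. Earlier blocks, if there are any, use only scales up to $\sigma-\ell-1$. Their total rate is therefore at most
\[
4Kx_{\sigma-\ell-1}\le2K\,2^{-\ell}x_\sigma\le\epsilon x_\sigma .
\]
Every completion time within the block is at least $x_\sigma$, so concatenation loses a factor of at most $1+\epsilon$. Together with Lemmas~\ref{lem:round}, \ref{lem:bundle} and~\ref{lem:prune}, this shows that the returned value is at least
\[
\frac{(1-\epsilon)^2(1-24\epsilon)}{(1+\epsilon)^3}\,\opt\ge(1-29\epsilon)\opt .
\]

Bundling and pruning take $O(n\log n)$ time. For one offset, the blocks have at most $n$ airplanes in total and at most $N$ each, so they are solved in time $O(nN^6\epsilon^{-1}\log N)$. Over all offsets, the running time is $O(n\log n+n\,\epsilon^{-20}\log^{13}(1/\epsilon))$.
\end{proof}

\appendix

\section{Limits on the Running Time}\label{app:lower}

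{\bf Dependence on $n$.} A computation tree performs arithmetic on the input, branches on comparisons, and has an output permutation at each leaf. For fixed $n$ and $\epsilon$, the algorithm of Section~\ref{sec:fptas} is such a tree.

\begin{lemma}
For every fixed $\alpha\in(0,1]$, a computation tree that approximates airplane refueling within factor $\alpha$ has depth $\Omega(n\log n)$.
\end{lemma}

\begin{proof}
For each permutation $\tau$ of $[n]$, consider the instance $v_j=c_j=n^{\tau(j)}$. Ordering by increasing rate shows that $\opt\ge n/2$. In any order, call an airplane a \emph{record} if its rate exceeds all earlier rates. A record contributes at most $1$, and any other airplane at most $1/n$. The output must therefore have at least $k=\lceil\alpha n/2\rceil-1$ records.

A fixed output has at least $k$ records for at most $\binom nk n!/k!$ choices of $\tau$, since $\tau$ must increase along some $k$ of its positions. Hence the tree has at least $k!/2^n$ leaves, and its depth is $\Omega(n\log n)$.
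\end{proof}

\noindent{\bf Dependence on $\epsilon$.} Harks~\cite{H26} proved that computing an optimal permutation is NP-hard for positive integer volumes and rates. On such instances, two distinct objective values differ by at least $C^{-2n}$, and $\opt\le\sum_jv_j$. Taking $1/\epsilon=2C^{2n}\sum_jv_j$ thus forces an exact solution. So a running time polynomial in the input size and $\log(1/\epsilon)$ would imply $\mathrm{P}=\mathrm{NP}$.

\section{Proof of Theorem~\ref{thm:other}}\label{app:other}

Each of the problems minimizes $\sum_jv_jf(C_j)$ for an increasing function $f$ of constant sign, namely $t^\beta/\beta$, $t^2$ or $ut/(u+t)$. Jobs of weight zero can go last, so we assume that $v_j>0$.

Steps~2 and~3 of Section~\ref{sec:exact} use only the following fact: for some indexing of the jobs, there are efficiently computable sets $L_i(t)\subseteq\{j:j>i\}$, growing with $t$, for which Lemma~\ref{lem:split} holds. Given such sets, we run \eqref{eq:dp} with a minimum in place of the maximum and with $v_mf(t')$ in place of $v_m/t'$. The proof of Theorem~\ref{thm:exact} is unchanged. So is the proof of Lemma~\ref{lem:round}, because the factor $e^{\epsilon/2}$ in \eqref{eq:inflate} changes $|f|$ by a factor of at most $e^\epsilon$. When $f$ takes irrational values, it suffices to evaluate it with relative error $\epsilon$.

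It remains to supply the sets $L_i(t)$. For item~3, we have $f(t)=u-u^2/(u+t)$, so the optimal orders are those of airplane refueling started at time $u$. The proof of Lemma~\ref{lem:split} applies verbatim, with the sets $L_i(t+u)$.

For the other two items we use exchange arguments in the spirit of~\cite{V15,BDTV17}. We keep the notation $a,b,d,s,X,x,y,E$ from the proof of Lemma~\ref{lem:split}, where $c_i=a<b=c_j$, and write $\langle u,w\rangle=f(w)-f(u)$.

If the stretch is $jXi$, let $h(u)=v_if(u)+\sum_{k\in X}v_kf(u+\gamma_k)$ and $D=\langle s+b,E\rangle$. Comparison with $iXj$ and $jiX$ gives $h(s+b)-h(s+a)\le(v_j-v_i)D$ and $h(s+a+b)-h(s+b)\ge v_iD$. Comparing the two left-hand sides term by term, we obtain
\begin{equation}\label{eq:gen}
\frac{v_j}{v_i}\ge1+\min_{s\le w\le y}R(w),\qquad R(w)=\frac{\langle w+a,w+b\rangle}{\langle w+b,w+a+b\rangle}.
\end{equation}

\subsection{Concave powers}

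Let $p=1-\beta\in(0,2]$, so that $f'(t)=t^{-p}$. Keep the indexing and the definition of $L_i(t)$ from Section~\ref{sec:exact}, now with
\[
\varphi_j(t)=\rho_j\,(t+c_j)^{-p/2}.
\]
These sets grow with $t$. Their breakpoints are algebraic numbers of bounded degree, so they can be sorted in polynomial time. Equal rates are handled as before.

We use two facts. First, the derivative of $\ln\langle w+\alpha,w+\alpha'\rangle$ with respect to $w$ is a weighted average of $f''(t)/f'(t)=-p/t$ over $[w+\alpha,w+\alpha']$. It is therefore larger for intervals further to the right. Hence $R(w)$ decreases in $w$, while $\langle w+a,w+b\rangle/\langle w,w+a\rangle$ increases. Second,
\begin{equation}\label{eq:psi}
\langle u,w\rangle=(w-u)(uw)^{-p/2}\,\Psi(w/u),\qquad\text{where}\quad\Psi(e^{2\theta})=\frac{\sinh\beta\theta}{\beta\sinh\theta}.
\end{equation}
Since $|\beta|\le1$ and $\theta\coth\theta$ is increasing, $\Psi$ is non-increasing on $(1,\infty)$.

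\head{The stretch is $iXj$.} Let $g(u)=\sum_{k\in X}v_kf(u+\gamma_k)$. Comparison with $Xij$ and $jXi$ gives
\[
g(s+a)-g(s)\le v_i\langle s+a,y+a\rangle,\qquad v_j\langle s+b,E\rangle\le v_i\langle s+a,E\rangle+g(s+b)-g(s+a).
\]
Applying the first fact to each term of $g$, we get
\[
\frac{v_j}{v_i}\langle s+b,E\rangle\le\langle y+a,E\rangle+\langle s+a,y+a\rangle\frac{\langle y,y+b\rangle}{\langle y,y+a\rangle},
\]
where the last summand is absent if $X$ is empty. Put $\Theta=\frac ba\big(\frac{s+b}{s+a}\big)^{p/2}$. By \eqref{eq:psi} and the monotonicity of $\Psi$,
\[
\frac{\langle y+a,E\rangle}{\langle y+b,E\rangle}\le\frac ba\Big(\frac{y+b}{y+a}\Big)^{p/2}\le\Theta,
\]
and, if $X$ is nonempty,
\[
\frac{\langle s+a,y+a\rangle}{\langle s+b,y+b\rangle}\cdot\frac{\langle y,y+b\rangle}{\langle y,y+a\rangle}\le\Big(\frac{(s+b)(y+b)}{(s+a)(y+a)}\Big)^{p/2}\cdot\frac ba\Big(\frac{y+a}{y+b}\Big)^{p/2}=\Theta .
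\]
Since $\langle y+b,E\rangle+\langle s+b,y+b\rangle=\langle s+b,E\rangle$, we conclude that $v_j/v_i\le\Theta$. This says that $\varphi_j(S_i)\le\varphi_i(S_i)$.

\head{The stretch is $jXi$.} Let $\kappa=p/E$. The function $f'(E-t)e^{-\kappa t}$ is non-decreasing in $t\in[0,E)$. By \eqref{eq:gen} and the first fact,
\[
\frac{v_j}{v_i}\ge\frac{\langle E-b,E\rangle}{\langle E-a,E\rangle}\ge\frac{e^{\kappa b}-1}{e^{\kappa a}-1}=e^{\kappa d/2}\,\frac{\sinh(\kappa b/2)}{\sinh(\kappa a/2)}>\frac ba\Big(1+\frac dE\Big)^{p/2}.
\]
As $E=S_i+a$, this says that $\varphi_j(S_i)>\varphi_i(S_i)$. This completes the proof of item~1.

\subsection{The quadratic objective}

For $f(t)=t^2$, we pivot on the largest job instead. Index the jobs by non-increasing $c_j$, breaking ties by non-increasing $v_j$, and choose $\pi^*$ as before. For a job $j$ of length $b$ and a higher-indexed job $i$ of length $a\le b$, put $i$ in $L_j(t)$ when
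\[
\frac{v_j}{v_i}<\chi(t+b),\qquad\text{where}\quad\chi(t)=\frac ba\Big(1-\frac{d}{2t+a}\Big).
\]
These sets grow with $t$. We must show that $i$ precedes $j$ if and only if $v_j/v_i<\chi(C_j)$. If $a=b$, neither statement holds, so assume that $a<b$.

\head{The stretch is $jXi$.} Here $R(w)=\frac{d(2w+a+b)}{a(2w+a+2b)}$ is increasing. So \eqref{eq:gen} gives $v_j/v_i\ge1+R(s)=\chi(s+b)=\chi(C_j)$.

\head{The stretch is $iXj$.} Rescale so that $a=v_i=1$. Let $u=C_i\ge1$ and $z=S_j=u+x$, so that $C_j=E=z+b$. Suppose, for a contradiction, that $v_j\ge\chi(E)=b-bd/(2E+1)$. Define
\[
A(t)=\sum_{k\in X:\,C_k\le t}v_k(2C_k-1).
\]
Moving $i$ behind a prefix of $X$ does not help, so $A(t)\le t^2-u^2$ for all $t\in[u,z]$. Moving it behind $j$ does not help either, so
\[
A(z)\le E^2-u^2-v_j(2E-1)\le z^2-u^2-\Gamma,\qquad\text{where}\quad\Gamma=\frac{2bd}{2E+1}.
\]
Let $\omega(t)=1+b/(2t-1)$, which is positive and decreasing, and let $\Lambda=\ln\frac{2z-1}{2u-1}$. Integration by parts gives
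\[
\sum_{k\in X}v_k(2C_k+d)=\int_u^z\omega\,\mathrm{d}A\le\int_u^z2t\,\omega(t)\,\mathrm{d}t-\omega(z)\Gamma=x(E+u)+\frac b2\Lambda-\omega(z)\Gamma .
\]
On the other hand, comparison with $jXi$ gives
\[
v_j(x+1)(E+u+d)\le(x+b)(E+u)+d\sum_{k\in X}v_k(2C_k+d).
\]
Combine the last two inequalities, insert the lower bound on $v_j$, and multiply by $(2E+1)/(bd)$. The result is
\[
(x+1)(x+2)+2d\,\omega(z)\le(2E+1)\Lambda/2 .
\]
With $w=2z-1$, we have $2E+1=w+2d+4$ and $\omega(z)>1+d/w$. Therefore
\begin{equation}\label{eq:quad}
(x+1)(x+2)-(w/2+2)\Lambda\le d(\Lambda-2)-2d^2/w .
\end{equation}

We show that \eqref{eq:quad} is impossible. Write $w=w_0+2x$, where $w_0=2u-1\ge1$. Then $w_0\Lambda\le2x$ and $\Lambda\le\ln(1+2x)\le x/2+2/3$. Hence
\[
(w/2+2)\Lambda\le x+(x+2)(x/2+2/3),
\]
and the left-hand side of \eqref{eq:quad} exceeds $x^2/2$.

If $\Lambda\le2$, the right-hand side is negative. If $\Lambda>2$, maximizing over $d$ shows that it is at most $w(\Lambda-2)^2/8$. In this case $w_0<w/e^2$, so $w<3x$. Also $x>3$, so $(\Lambda-2)^2\le e^{\Lambda-2}\le(1+2x)/e^2<x$. The right-hand side is thus less than $3x^2/8$. Either way \eqref{eq:quad} fails, which proves item~2 and completes the proof of Theorem~\ref{thm:other}.\qed

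\end{document}
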